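\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\LL{\mathbb{L}}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}

\begin{document}

\title{Large volume limit of the Lyapunov spectrum\\ in deterministic chains of monotone coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the Lyapunov spectrum of a ring of diffusively coupled maps with increasing branches has a limit distribution when the ring grows, and that the limits of large time and large size commute. No noise is added and no genericity is assumed. The invariant measures are only required to converge to an ergodic state. This requirement is verified for the natural measures of every weakly coupled expanding map with full increasing branches, on attractors and on repellers. The proof expresses sums of exponents as free energies of non-intersecting paths, which are then glued across boxes.
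\end{abstract}

\section{Introduction}
Coupled Map Lattices (CML) are among the simplest deterministic models of space-time chaos. Their statistical description at weak coupling goes back to Bunimovich and Sinai \cite{BS88}. For expanding local maps, the natural measures of finite lattices converge to a mixing state of the infinite one, so that local averages have a thermodynamic limit, see e.g.\ \cite{BK96}.

The Lyapunov spectrum is not a local average, and much less is known about it. Ruelle \cite{R82} raised the problem of the large volume limit of the distribution of exponents. Simulations indicate that the $j$th exponent of a system of size $L$ approaches a function of $j/L$ \cite{K86,LPR86}, and this scaling is now the working definition of extensive chaos. The limit can be computed when the derivative is constant, and for special ensembles of random matrices \cite{N86,EW88,G26}. A limit spectrum can also be defined by letting the volume diverge \emph{before} the time \cite{S96,BHL21}. The exponents of finite systems involve the opposite order. For that order we know of no published proof for a deterministic CML with fluctuating derivative, even at weak coupling, and recent studies still rely on numerics and Fourier approximations \cite{RP26}. The obstacle is that sums of leading exponents are in general only upper semicontinuous: a sparse modification of the derivative, repeated over an infinite time, may change the whole spectrum.

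This paper solves the problem for monotone chains, a class which contains the usual diffusive lattice whenever the branches of the local map are increasing. The result holds for each individual system in the class, with no random perturbation and no exceptional parameter. It does not cover unimodal maps or lattices of dimension two and higher.

The class is introduced in section 2. Section 3 recalls the two orders of limits, shows on an example why signs matter, and states the results. The main proof occupies section 4. It uses the expansion of minors in non-intersecting paths \cite{KM59,GV85}, which was connected with spectra of random operators in \cite{KLO21}, and the height function methods developed for tilings \cite{CKP01,S05,KOS06}. Here the path weights are generated by the dynamics and change with the size of the ring. The gluing must therefore work for any weights with the right local statistics, and for any ratio between time and size.

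\section{Monotone chains of coupled maps}
We consider maps of the form
\[
(Fx)_s=\Phi(x_{s-1},x_s,x_{s+1}),
\]
where the $x_s$ are real and $s$ runs over $\Z$ or over the ring $\Z_L=\Z/L\Z$, $L\geq3$. The rule $\Phi$ may have discontinuities or holes, as long as it is differentiable along the orbits under consideration. The derivative along such an orbit is tridiagonal,
\[
(DF(F^tx)u)_s=c_s^tu_{s-1}+a_s^tu_s+b_s^tu_{s+1}.
\]
The chain is said to be {\bf monotone} if the entries are bounded and if, for some $\kappa<\frac14$,
\begin{equation}\label{MONO}
a_s^t,\,b_s^t,\,c_s^t>0\quad\text{and}\quad b_s^tc_{s+1}^t\leq\kappa\,a_s^ta_{s+1}^t,\quad\forall s,t.
\end{equation}
The basic instance is the {\bf diffusive lattice}
\begin{equation}\label{DIFF}
(Fx)_s=(1-\epsilon)f(x_s)+\frac{\epsilon}{2}\big(f(x_{s-1})+f(x_{s+1})\big).
\end{equation}
It is monotone for every $\epsilon\in(0,\frac12)$ and every piecewise $C^1$ map $f$ with positive and bounded derivative, with $\kappa=\epsilon^2/4(1-\epsilon)^2$.

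For each $L$, let $\mu_L$ be a probability measure that is invariant under $F$ and under rotations of the ring. The entries $(a_s^t,b_s^t,c_s^t)$ then form a stationary random field, which we extend to $(s,t)\in\Z^2$ by periodicity in $s$ and stationarity in $t$. Let $\mathcal J_L$ be its law. We say that the $\mu_L$ {\bf converge to a pure state} $\mathcal J$ if
\begin{itemize}
\item[(i)] $\mathcal J_L$ converges weakly to a law $\mathcal J$ on positive fields, which is ergodic for the $\Z^2$-action by translations,
\item[(ii)] the variable $|\log a_0^0|+|\log b_0^0|+|\log c_0^0|$ is uniformly integrable under the $\mathcal J_L$.
\end{itemize}
These conditions only concern local averages. They hold for instance when $\Phi$ is $C^1$, its partial derivatives are bounded above and away from $0$, and $\mu_L$ converges weakly to a measure that is ergodic for the joint action of $F$ and translations. Neither expansion nor mixing is required.

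\section{Lyapunov spectrum per lattice site}
\subsection{The two orders of limits}
Let $\sigma_1\geq\dots\geq\sigma_L$ be the singular values of $DF^T(x)$ on the ring $\Z_L$, and set $\lambda_j^{L,T}(x)=\frac1T\log\sigma_j$. The distribution of these numbers is encoded in the convex function
\[
S_{L,T}(g,x)=\frac1L\sum_{j=1}^L\big(\lambda_j^{L,T}(x)-g\big)^+,\quad g\in\R,
\]
which is bounded uniformly in $L,T,x$ for each $g$.

When $T\to\infty$ at fixed $L$, the $\lambda_j^{L,T}(x)$ converge almost surely to the {\bf Lyapunov exponents} $\lambda_j^L(x)\in[-\infty,\infty)$. When $L\to\infty$ at fixed $T$, the mean of $S_{L,T}(g,\cdot)$ converges too. Indeed, it is the normalized trace of a continuous function of $(DF^T)^*DF^T$, and for polynomials such traces are local averages. Letting $T\to\infty$ afterwards gives the spectrum of the infinite system in the sense of \cite{S96,BHL21}. The question is whether the $\lambda_j^L$ have a limit distribution, and whether it is this one.

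\subsection{Motivating example: constant slope}
Assume that $f'=\Lambda>0$ is constant in (\ref{DIFF}). The derivative is diagonal in the Fourier basis, and the exponents are
\[
\log\Lambda+\log\hat c\big(\tfrac kL\big),\quad k\in\Z_L,\qquad\text{where }\ \hat c(\omega)=1-\epsilon(1-\cos2\pi\omega).
\]
They obviously have a limit distribution. Two comments are in order.
\begin{itemize}
\item[$\bullet$] As soon as $f$ has two different slopes, the derivatives at different times do not commute and this computation is no longer available.
\item[$\bullet$] Convergence of local statistics cannot suffice without a sign condition. Take $L$ even and multiply the derivative by ${\rm diag}((-1)^s)$ once every $n$ steps. This exchanges the modes $\omega$ and $\omega+\frac12$, so the exponents become $\log\Lambda+\frac12\log\big(\hat c(\frac kL)\hat c(\frac kL+\frac12)\big)$, whatever $n$. As $n\to\infty$, the local statistics of the entries return to those of the unperturbed system, but the spectrum does not.
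\end{itemize}

\subsection{Existence of the limit spectrum}
In monotone chains, local statistics do determine the spectrum.
\begin{Thm}\label{MAIN}
Let $F$ be a monotone chain and assume that the measures $\mu_L$ converge to a pure state $\mathcal J$. There exists a probability measure $\nu$ on $\R$, depending only on $\mathcal J$, such that for every $g\in\R$
\[
\lim_{L,T\to\infty}\int\Big|S_{L,T}(g,x)-\int_\R(\lambda-g)^+d\nu(\lambda)\Big|\,d\mu_L(x)=0,
\]
where $L$ and $T$ diverge in an arbitrary way.
\end{Thm}
In particular, the two iterated limits of section 3.1 exist and agree. If the $\mu_L$ are ergodic, the exponents do not depend on $x$, and differentiating with respect to $g$ gives
\begin{equation}\label{LIMIT}
\frac1L\sum_{j=1}^L\delta_{\lambda_j^L}\longrightarrow\nu\ \text{ weakly},\qquad
\frac1L\sum_{j=1}^L(\lambda_j^L)^+\longrightarrow\int\lambda^+d\nu.
\end{equation}
The scaling observed in simulations follows: $\lambda^L_{\lceil\rho L\rceil}\to\lambda(\rho)$ at each continuity point $\rho\in(0,1)$ of the decreasing quantile function $\lambda(\cdot)$ of $\nu$. The proof also gives a formula for $\nu$, see (\ref{FORMULA}).

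We now turn to systems for which the hypothesis can be checked. Let $\{I_i\}_{i\in\mathcal A}$ be finitely many (at least two) closed subintervals of $[0,1]$ with disjoint interiors. Let $f$ have $C^2$ branches $f_i:I_i\to[0,1]$ that are onto and satisfy $f_i'>1$. Let $F=\mathcal C\circ F_0$, where $(F_0x)_s=f(x_s)$ and
\[
\mathcal C(y)_s=y_s+\epsilon\,\alpha(y_s)(y_{s-1}-2y_s+y_{s+1}).
\]
Two cases are considered.
\begin{itemize}
\item[(A)] The $I_i$ cover $[0,1]$ and $\alpha(y)=y(1-y)$. This is an attractor of the type introduced in \cite{BS88}.
\item[(R)] The $I_i$ are disjoint subsets of $(0,1)$ and $\alpha=\frac12$. This is the lattice (\ref{DIFF}) on its repeller, as in \cite{AF00,BF10}.
\end{itemize}
For small $\epsilon$, the map $F$ on a ring is expanding and is coded by a full shift. Its {\bf natural measure} $\mu_L$ is the Gibbs measure of $-\log|\det DF|$, and is ergodic. In case (A) it is equivalent to the Lebesgue measure, so the $\lambda_j^L$ are the exponents of Lebesgue almost every orbit.
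\begin{Thm}\label{NATURAL}
For every such $f$, there exists $\epsilon_f>0$ such that for all $\epsilon\in(0,\epsilon_f)$ the chain is monotone and its natural measures converge to a pure state. Hence the conclusion of Theorem \ref{MAIN} and the limits {\rm(\ref{LIMIT})} hold.
\end{Thm}
This statement is proved in Appendix \ref{A-NATURAL}. The following questions are not settled here.
\begin{itemize}
\item[$\bullet$] Does the conclusion of Theorem \ref{NATURAL} persist for every $f$ with branches of both orientations, and in higher dimension?
\item[$\bullet$] Does the largest exponent $\lambda_1^L$ converge to the edge of the support of $\nu$?
\item[$\bullet$] What is the speed of convergence in (\ref{LIMIT})?
\end{itemize}

\section{Proof of Theorem \ref{MAIN}}
\paragraph{First step: Reduction to bidiagonal matrices.}
An {\bf array} is a family of positive numbers $w_0(z),w_1(z)$, $z=(s,t)\in\Z^2$. We write $m(z)=|\log w_0(z)|+|\log w_1(z)|$. An array has {\bf size} $(L,T)$ if it is $L$-periodic in $s$ and $T$-periodic in $t$. It then defines matrices on $\R^{\Z_L}$,
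\[
(B_tu)_s=w_0(s,t)u_s+w_1(s-1,t)u_{s-1},\qquad \Pi=B_{T-1}\cdots B_0,
\]
and a function
\[
\Gamma(\xi)=\frac1L\sum_{j=1}^L\Big(\frac1T\log\sigma_j(\Pi)+\xi\Big)^+=\frac1{LT}\log\max_{0\leq k\leq L}e^{\xi kT}\|{\wedge^k}\Pi\|.
\]
Its {\bf empirical measure} is the uniform distribution on its $LT$ translates.

Let $\P$ be a translation invariant ergodic law on arrays, with $\E\,m(0)<\infty$. A sequence of arrays whose sizes satisfy $L,T\to\infty$ is called {\bf typical} if its empirical measures converge weakly to $\P$ and its averages of $m$ converge to $\E\,m(0)$. The variable $m(0)$ is then uniformly integrable under the empirical measures. This has two consequences.
\begin{itemize}
\item[(U1)] For any set $E$ of at most $\delta LT$ sites in a period, $\sum_Em\leq o_\delta(1)LT$, where $o_\delta(1)\to0$ as $\delta\to0$, uniformly along the sequence.
\item[(U2)] The empirical average of a continuous local function converges to its $\P$-mean, provided that the function is bounded in modulus by a constant times $1+\sum m(z)$, the sum being finite.
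\end{itemize}
\begin{Pro}\label{ARRAYS}
There is a probability measure $\nu_\P$ on $\R$ such that, along every typical sequence and for all $\xi\in\R$, we have $\Gamma(\xi)\to\int(\lambda+\xi)^+d\nu_\P(\lambda)$.
\end{Pro}
Let us deduce the theorem. Fix a time $t$ and omit it from the notation. The numbers $\kappa_s=b_{s-1}c_s/(a_{s-1}a_s)$ lie in $(0,\kappa]$ by (\ref{MONO}), so the maps $q\mapsto1-\kappa_s/q$ send $[\frac12,1]$ into itself with Lipschitz constant $4\kappa<1$. Hence $q_s=1-\kappa_s/q_{s-1}$ has a unique solution in $[\frac12,1]^\Z$. It depends continuously on the $\kappa_s$ and commutes with translations, so it is periodic on a ring. With $d_s=a_sq_s$, the derivative factorizes as $M^-M^+$, where
\[
(M^+u)_s=d_su_s+b_su_{s+1},\qquad (M^-u)_s=u_s+\frac{c_s}{d_{s-1}}u_{s-1}.
\]
Let $(Su)_s=u_{s-1}$. The matrices
\[
B_{2t}=S^{t+1}M_t^+S^{-t},\qquad B_{2t+1}=S^{t+1}M_t^-S^{-t-1}
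\]
have the form above, and $B_{2T-1}\cdots B_0=S^TDF^T(x)$. Since $S$ is orthogonal, $S_{L,T}(g,x)=2\Gamma(-g/2)$ for the array of size $(L,2T)$ obtained by repeating these $2T$ matrices.

The map from the field $(a,b,c)$ to the weights of the $B_n$ is continuous. It turns the translation by $(s,t)$ into the translation by $(s+t,2t)$. The image of $\mathcal J$ is therefore ergodic for $\Z\times2\Z$. Its average with its translate by $(0,1)$ is an ergodic $\Z^2$-invariant law $\P$.

Now let $L,T\to\infty$ and draw $x$ from $\mu_L$. By (i), the means of the random empirical measures converge to $\P$. Any limit in law of these measures is thus a random invariant measure with mean $\P$, and it equals $\P$ by ergodicity. So the empirical measures converge to $\P$ in probability. By (ii) and truncation, the averages of $m$ converge to $\E\,m(0)$ in probability as well. Realize all the systems on one probability space. Every subsequence then contains a further one that is almost surely typical, and Proposition \ref{ARRAYS} gives the convergence of $S_{L,T}(g,\cdot)$ in probability. Boundedness gives convergence in $L^1$. The measure $\nu$ is the image of $\nu_\P$ under $\lambda\mapsto2\lambda$. It remains to prove the proposition.

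\paragraph{Second step: Paths and height functions.}
Consider paths on $\Z_L\times\{0,\dots,T\}$ that step from $(s,t)$ to $(s+e,t+1)$, $e\in\{0,1\}$, with weight $w_e(s,t)$. Let $Z_k$ be the sum, over all families of $k$ vertex-disjoint paths from time $0$ to time $T$, of the product of the weights.
\begin{Lem}\label{PATHS}
We have $\|{\wedge^k}\Pi\|\leq Z_k$ for all $k$, and $\|{\wedge^k}\Pi\|\geq4^{-L}Z_k$ for odd $k$.
\end{Lem}
\begin{proof}
An entry of $\wedge^kB_t$ is a signed sum over the bijections between two $k$-subsets of $\Z_L$ that move each point by $0$ or $1$. Such a bijection preserves the cyclic order. Its sign is that of a power of a $k$-cycle, hence $+1$ when $k$ is odd. By multiplying the matrices $\wedge^kB_t$, each entry of $\wedge^k\Pi$ is a sum of weights of families with given end points, and for odd $k$ all signs are positive. The norm of a matrix lies between the largest modulus of an entry and the sum of the moduli, and there are at most $4^L$ entries.
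\end{proof}

For $h:\Z^2\to\R$ and $z=(s,t)$, define
\begin{align*}
n_0[h](z)&=h(s+1,t+1)-h(s,t),\\
n_1[h](z)&=h(s+1,t)-h(s+1,t+1),\\
n_2[h](z)&=1-h(s+1,t)+h(s,t).
\end{align*}
These three numbers add up to $1$. They only involve the {\bf triangle} of $z$, with vertices $(s,t)$, $(s+1,t)$, $(s+1,t+1)$. Call $h$ {\bf admissible} if they are non-negative for all $z$. Each of these constraints bounds a difference of two values of $h$ by an integer. Therefore
\begin{equation}\label{FLOOR}
h\text{ admissible}\ \Longrightarrow\ \lfloor h+U\rfloor\text{ admissible},\quad\forall U\in\R.
\end{equation}
For a probability vector $u=(u_0,u_1,u_2)$, the plane $\pi_u(s,t)=(u_0+u_1)s-u_1t$ satisfies $n[\pi_u]\equiv u$.

If $h$ is admissible and integer valued, exactly one of the $n_e[h](z)$ equals $1$. We call its index $e(z)$ the {\bf symbol} of $z$. Symbol $2$ is read as an empty site, and symbols $0,1$ as the step taken by a path at $z$. The identity
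\[
h(s+1,t+1)-h(s,t+1)=n_0[h](s,t)+n_1[h](s-1,t)
\]
says that the sites occupied at time $t+1$ are the arrival points of these steps, and that no two steps collide. So an integer admissible $h$ with $h(s+L,t)=h(s,t)+k$ defines a family of $k$ disjoint paths on the cylinder. Conversely, any such family arises in this way: extend it to all times by steps $e=0$ and sum the increments.

\paragraph{Third step: Pressure and upper bound.}
A {\bf pattern} on a finite set $Q\subset\Z^2$ is the restriction to $Q$ of the symbols of an integer admissible function. For $v=(v_0,v_1)\in\R^2$, and with the conventions $w_2=1$ and $v_2=0$, let
\[
Z_Q(v)=\sum_{\text{patterns on }Q}\ \prod_{z\in Q}w_{e(z)}(z)\,e^{v_{e(z)}}.
\]
For disjoint $Q,Q'$ we have
\begin{equation}\label{SUB}
Z_{Q\cup Q'}\leq Z_QZ_{Q'},\qquad 0\leq\log Z_Q(v)\leq\sum_{z\in Q}(m(z)+C_v),
\end{equation}
with $C_v=\log3+|v_0|+|v_1|$. Let $Q_\ell=\{0,\dots,\ell-1\}^2$. The multiparameter subadditive ergodic theorem \cite{AK81} shows that $\ell^{-2}\log Z_{Q_\ell}(v)$ converges in $L^1(\P)$ to the constant
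\[
R(v)=\inf_\ell\ \ell^{-2}\,\E\log Z_{Q_\ell}(v).
\]
The {\bf pressure} $R$ is finite and convex. Wherever it is differentiable, the vector $(\partial_0R,\partial_1R,1-\partial_0R-\partial_1R)$ is a probability vector, because it is a limit of mean frequencies of symbols.

Take a typical sequence and let $\Omega=\{0,\dots,L-1\}\times\{0,\dots,T-1\}$. A family of paths is determined by its symbols on $\Omega$, so
\[
\sum_ke^{\xi kT}Z_k\leq Z_\Omega(\xi,\xi).
\]
Fix $\ell$. Each of the $\ell^2$ grids of translates of $Q_\ell$ splits $\Omega$ into boxes and into single sites within distance $\ell$ of its boundary. Apply (\ref{SUB}) and average over the grids. By (U1),
\[
\log Z_\Omega(v)\leq\ell^{-2}\sum_{z\in\Omega}\log Z_{Q_\ell+z}(v)+o(LT).
\]
Using (U2) and Lemma \ref{PATHS}, and then letting $\ell\to\infty$, we get
\begin{equation}\label{UPPER}
\limsup\Gamma(\xi)\leq R(\xi,\xi).
\end{equation}

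\paragraph{Fourth step: Gluing and lower bound.}
Fix a point $v$ where $R$ is differentiable, and let $u$ be the corresponding probability vector. A pattern on a box $Q=Q_\ell+z_0$ determines its height $h$ on the triangles of the sites of $Q$, up to a constant. Set $\Delta=h-\pi_u-(h-\pi_u)(z_0)$. The pattern is {\bf $\eta$-flat} if $|\Delta|\leq\eta\ell$ on these triangles. Let $Z_Q^\flat(v)$ be the part of the sum $Z_Q(v)$ that comes from $\eta$-flat patterns. If $\eta\ell\geq1$, the function $\lfloor\pi_u\rfloor$ provides such a pattern, so $|\log Z^\flat_Q(v)|\leq\sum_Q(m+C_v)$. The next statement is proved in Appendix \ref{A-FLAT}.
\begin{Lem}\label{FLAT}
For every $\eta>0$, there are arbitrarily large $\ell$ such that $\ell^{-2}\,\E\log Z_{Q_\ell}^\flat(v)\geq R(v)-\eta$.
\end{Lem}
Fix $\delta\in(0,\frac1{30})$ and put $\eta=\delta^2/12$. Take $\ell\geq1/\eta$ as in the lemma. Far enough in the typical sequence, $L\geq6/\delta$, and the boxes of any grid that are contained in $\Omega$ cover all but $\delta LT$ sites. By (U1), (U2) and averaging, we can choose the grid so that these boxes satisfy
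\begin{equation}\label{BOXES}
\sum_Q\log Z_Q^\flat(v)\geq LT\,(R(v)-\eta-o(1)).
\end{equation}

Choose an $\eta$-flat pattern in each box $Q$, with integer height $h_Q$ and deviation $\Delta_Q$. We are going to build from these a single family of paths. For $Q=Q_\ell+z_0$, let
\[
\chi_Q(z)=\min\Big\{1,\ \frac{1}{\delta\ell}\,{\rm dist}_\infty\big(z,\ \Z^2\setminus(z_0+\{1,\dots,\ell-1\}^2)\big)\Big\}.
\]
This cutoff vanishes on the triangle of every site outside $Q$. Repeat the boxes and their patterns with period $L$ in $s$, and define
\[
G=(1-\delta)\Big(\pi_u+\sum_Q\chi_Q\Delta_Q\Big)+\delta\,\pi_{(\frac13,\frac13,\frac13)}+\beta s.
\]
Here $\beta$, with $|\beta|\leq1/L$, is chosen so that the constant $G(s+L,t)-G(s,t)$ is an odd integer $k$.

\emph{The function $G$ is admissible.} Let $z\in Q$. On the triangle of $z$, the cutoff differs from $\chi_Q(z)$ by at most $1/(\delta\ell)$, and $|\Delta_Q|\leq\eta\ell$. Hence
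\[
n[\pi_u+\chi_Q\Delta_Q](z)=(1-\chi_Q(z))\,u+\chi_Q(z)\,n[h_Q](z)
\]
up to an error of at most $2\eta/\delta=\delta/6$ in each component. The right-hand side is non-negative. For $z$ outside the boxes it is replaced by $u$, with no error. As $n[\cdot]$ is affine, we conclude that $n_e[G]\geq\frac\delta3-\frac\delta6-\frac1L\geq0$ everywhere. By (\ref{FLOOR}), for each $U\in[0,1)$ the function $H=\lfloor G+U\rfloor$ defines a family of $k$ disjoint paths on the cylinder.

\emph{Few symbols are changed.} For all but a fraction $4(\delta\ell+1)/\ell\leq8\delta$ of the sites $z\in Q$, we have $\chi_Q=1$ on the triangle of $z$. On such a triangle,
\[
G-h_Q=\delta\big(\pi_{(\frac13,\frac13,\frac13)}-h_Q\big)+\beta s+\text{const}
\]
varies by at most $2\delta$ along each side. For $U$ uniformly distributed, $H-h_Q=\lfloor G-h_Q+U\rfloor$ is therefore constant on the triangle with probability at least $1-4\delta$. In that case $H$ and $h_Q$ have the same symbol at $z$. Adding the sites outside the boxes, we find a value of $U$ for which $H$ reproduces the chosen patterns on $\Omega$, except on a set of at most $13\delta LT$ sites.

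We have thus assigned a family with an odd number of paths to each choice of flat patterns. By (U1), its weight, including the factors $e^{v_e}$, is at least $e^{-o_\delta(1)LT}$ times the product of the weights of the patterns. A given family is assigned to at most
\[
\sum_{j\leq13\delta LT}\binom{LT}{j}3^j\leq e^{o_\delta(1)LT}
\]
choices. Replacing $v$ by $(\xi,\xi)$ changes its weight by a factor at most $e^{LT|v-(\xi,\xi)|_\infty}$. Together with (\ref{BOXES}), this yields
\[
\frac1{LT}\log\sum_{k\text{ odd}}e^{\xi kT}Z_k\geq R(v)-|v-(\xi,\xi)|_\infty-o_\delta(1)-o(1).
\]
By Lemma \ref{PATHS}, $\Gamma(\xi)$ is at least the left-hand side minus $O(1/T)$. Let $\delta\to0$, and then let $v$ tend to $(\xi,\xi)$ through points of differentiability, which are dense. With (\ref{UPPER}), we obtain $\Gamma(\xi)\to R(\xi,\xi)$.

\paragraph{Fifth step: The limit distribution.}
The function $r(\xi)=R(\xi,\xi)$ is convex, with slopes in $[0,1]$. The pattern with all symbols $0$ and the box $Q_1$ give
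\[
\max\{0,\ \xi+\E\log w_0(0)\}\leq r(\xi)\leq\E\log\big(1+e^\xi(w_0(0)+w_1(0))\big).
\]
So $r$ tends to $0$ at $-\infty$, and its slope tends to $1$ at $+\infty$. Consequently $r(\xi)=\int(\lambda+\xi)^+d\nu_\P(\lambda)$ for a unique probability measure $\nu_\P$ on $\R$. This proves Proposition \ref{ARRAYS} and Theorem \ref{MAIN}, with
\begin{equation}\label{FORMULA}
\int(\lambda-g)^+d\nu(\lambda)=2R\big(-\tfrac g2,-\tfrac g2\big).
\end{equation}

\appendix
\section{Proof of Lemma \ref{FLAT}}\label{A-FLAT}
Fix an integer $n\geq12/\eta$. Put $\ell=np$ and split $Q_\ell$ into $n^2$ cells of side $p$. A pattern is \emph{good} if, in every cell, the frequency of each symbol $e\in\{0,1\}$ is within $\eta'=\eta/6$ of $u_e$.

\paragraph{Good patterns carry almost all the weight.}
Let $\mathbf 1_0,\mathbf 1_1$ be the basis vectors of $\R^2$, and let $\vartheta>0$. By (\ref{SUB}), the total weight of the patterns in which the frequency of $e$ in a given cell $c$ exceeds $u_e+\eta'$ is at most
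\[
e^{-\vartheta(u_e+\eta')p^2}\,Z_c(v+\vartheta\mathbf 1_e)\prod_{c'\neq c}Z_{c'}(v).
\]
Divide by $Z_{Q_\ell}(v)$, take the logarithm and divide by $p^2$. As $p\to\infty$, the result converges in probability to
\[
R(v+\vartheta\mathbf 1_e)-R(v)-\vartheta u_e-\vartheta\eta'.
\]
This is negative for small $\vartheta$, since $\partial_eR(v)=u_e$. Frequencies below $u_e-\eta'$ are treated in the same way, using $v-\vartheta\mathbf 1_e$. There are only $4n^2$ such events, so the share of good patterns in $Z_{Q_\ell}(v)$ tends to $1$ in probability.

\paragraph{Good patterns are flat.}
The function $\Delta$ changes by at most $1$ along horizontal and vertical edges. Its increments at $z=(s,t)$ are
\[
\Delta(s+1,t)-\Delta(s,t)=n_0+n_1-u_0-u_1,\qquad \Delta(s+1,t+1)-\Delta(s+1,t)=u_1-n_1.
\]
Sum the first relation over the first $i$ cells of a row of cells. The means of $\Delta(ip,\cdot)$ and $\Delta(0,\cdot)$ over the $p$ times of that row then differ by at most $2\eta'\ell$. Hence
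\[
|\Delta(s,t)-\Delta(0,t)|\leq2\eta'\ell+3p,\quad\forall\,0\leq s,t\leq\ell.
\]
Summing the second relation along the first column of cells gives likewise $|\Delta(0,t)-\Delta(0,0)|\leq\eta'\ell+3p$. Altogether, $|\Delta|\leq3\eta'\ell+6p\leq\eta\ell$.

It follows that $\ell^{-2}\log Z^\flat_{Q_\ell}(v)\to R(v)$ in probability as $p\to\infty$. These variables are uniformly integrable, so their means converge too.

\section{Proof of Theorem \ref{NATURAL}}\label{A-NATURAL}
The method is classical. We code orbits, control the influence of each symbol as in \cite{BS88,BF10}, and apply the block criterion of Dobrushin and Shlosman \cite{DS85}. Below, $\LL$ is $\Z$ or $\Z_L$, and $|s|$ is the distance to $0$ in $\LL$. The coupling $\epsilon$ is small. The constants $C$ and $\tau<1$ depend only on $f$ and may increase from line to line.

\paragraph{Coding.}
Let $Y$ be the convex hull of the $I_i$. Given $x\in Y^\LL$ and $\zeta\in[0,1]^\LL$, the equation
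\[
y_s+\epsilon\alpha(y_s)(\zeta_{s-1}-2y_s+\zeta_{s+1})=x_s
\]
has a unique solution $y_s\in[0,1]$, because its left-hand side is increasing in $y_s$ and its range contains $Y$. The map $\zeta\mapsto y$ is a contraction, whose fixed point is $\mathcal C^{-1}x$. For two data $x,x'$, the fixed points satisfy
\[
|y_s-y_s'|\leq(1+C\epsilon)|x_s-x_s'|+C\epsilon\big(|y_{s-1}-y'_{s-1}|+|y_{s+1}-y'_{s+1}|\big).
\]
Iterating, $|y-y'|\leq K*|x-x'|$ for a kernel $K\geq0$ with $\sum_s2^{|s|}K(s)\leq1+C\epsilon$. The inverse branches of $F$ are thus uniform contractions. Each $\theta\in\mathcal A^{\LL\times\Z}$ determines a unique orbit with $x_s^t\in I_{\theta_s^t}$, and for two codes
\[
|x^t-x'^t|\leq(\inf f')^{-1}K*|x^{t+1}-x'^{t+1}|+\mathbf 1_{\theta^t\neq\theta'^t}.
\]
Therefore
\begin{equation}\label{LOCAL}
|x_0^0-x_0'^0|\leq C\sum_{s\in\LL,\ t\geq0}\tau^{|s|+t}\,\mathbf 1_{\theta_s^t\neq\theta_s'^t}.
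\end{equation}
With $y_s^t=f(x_s^t)$, the entries of the derivative are
\[
a_s^t=(1+O(\epsilon))f'(x_s^t),\quad b_s^t=\epsilon\alpha(y_s^t)f'(x_{s+1}^t),\quad c_s^t=\epsilon\alpha(y_s^t)f'(x_{s-1}^t).
\]
They are continuous functions of $\theta$, and the same functions for all $\LL$ once ring codes are lifted to $\Z^2$. Condition (\ref{MONO}) holds with $\kappa=O(\epsilon^2)$ whenever all $\alpha(y_s^t)$ are positive. We shall see below that this is almost surely the case.

\paragraph{Gibbs measures.}
Define $\psi_\LL(\theta)=-\log f'(x_0^0)-(\log D\mathcal C(y^0))_{00}$, the logarithm being given by its power series at the identity. On a ring, the spatial translates of $\psi_\LL$ add up to $-\log\det DF$. The $n$th term of the series involves only the sites $|s|\leq n+1$, and has $C^1$ norm at most $(C\epsilon)^n$. So $\psi_\LL$ also obeys the bound (\ref{LOCAL}). Moreover $\psi_{\Z_L}-\psi_\Z\to0$ uniformly on $L$-periodic codes, and $\psi_\Z$ converges uniformly to its uncoupled value as $\epsilon\to0$.

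For a finite set $V$, let $\gamma_V(\cdot|\theta)$ be the Gibbs kernel on $\mathcal A^V$ associated with the sum of all translates of $\psi_\LL$. By the one-dimensional theory \cite{B75,R78}, the natural extension of $\mu_L$ is the unique measure on $\mathcal A^{\Z_L\times\Z}$ with these conditional laws. By the bounds above, the kernels of the rings converge uniformly to those of $\Z$. Every weak limit point of the $\mu_L$ is thus a Gibbs measure for $\psi_\Z$.

\paragraph{Uniqueness.}
Let $V=\{0\}\times\{1,\dots,n\}$, and let $W$ be the Kantorovich distance for the Hamming metric on $\mathcal A^V$. For $z\notin V$, let $\iota(z)$ be the supremum of $W(\gamma_V(\cdot|\theta),\gamma_V(\cdot|\theta'))$ over the pairs of codes that differ only at $z$. Distances in $\Z^2$ are taken in $\ell^1$. By (\ref{LOCAL}), the translate of $\psi_\Z$ to a site $z'$ changes the logarithms of ratios of weights in $V$ by at most $C\min\{\tau^{{\rm dist}(z',V)},\tau^{|z'-z|}\}$. Summing over $z'$ gives
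\begin{equation}\label{INFL}
\iota(z)\leq Cn\,\tau^{{\rm dist}(z,V)/3}.
\end{equation}

Assume first that $\epsilon=0$. Then $\iota$ vanishes outside the column $s=0$. The kernel $\gamma_V(\cdot|\theta)$ has a density at most $C$ with respect to the marginal of the Gibbs measure of that column \cite{B75}. For a Gibbs measure of a H\"older potential on a full shift, every function of $n$ consecutive symbols that is $1$-Lipschitz for the Hamming metric has variance at most $Cn$ \cite{CG12}. Kantorovich duality and the Cauchy--Schwarz inequality then give $\iota(z)\leq C\sqrt n$. With (\ref{INFL}), we get $\sum_z\iota(z)\leq C\sqrt n\log n<n$ for a large $n$, which we fix.

By (\ref{INFL}) and dominated convergence, $\sum_z\iota(z)<n$ persists for small $\epsilon$. Hence, for some $\varsigma>0$,
\[
n':=\sum_z\iota(z)e^{\varsigma(|z|+n)}<n.
\]
Given two Gibbs measures, choose a coupling that minimizes $\Sigma=\sum_ze^{-\varsigma|z|}p(z)$, where $p(z)$ is the probability of disagreement at $z$. Resampling $V+z'$ with an optimal coupling of the two kernels produces another coupling. By minimality,
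\[
\sum_{z\in V}e^{-\varsigma|z+z'|}p(z+z')\leq\sum_{z\notin V}\iota(z)e^{\varsigma(|z|+n)}\,e^{-\varsigma|z+z'|}p(z+z').
\]
Summing over $z'$ gives $n\Sigma\leq n'\Sigma$, so $\Sigma=0$. The Gibbs measure is therefore unique, and hence translation invariant and ergodic. It is the limit of the $\mu_L$, and by continuity the $\mathcal J_L$ converge to its image.

\paragraph{Integrability.}
In case (R) the entries are bounded away from $0$, and the proof is complete. In case (A) we need to control $\log\alpha(y_0^0)$. We have $x_0^{t+1}\leq2y_0^t$, and $y_0^t\leq Cx_0^t$ on the leftmost interval. Thus, if $y_0^0\leq e^{-j}$, the next $j/C-C$ symbols of the column all designate that interval. A symmetric statement holds near $1$. By (\ref{LOCAL}), each letter has conditional probability at least $1/C$ at a site, given all the other sites, uniformly in $L$. So $|\log\alpha(y_0^0)|$ has exponential tails under $\mu_L$, uniformly in $L$. This proves (ii), and shows that the entries are almost surely positive under the $\mathcal J_L$ and under their limit, which completes the proof of (i).

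\end{document}
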